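\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vs}{{\varsigma}}
\newcommand{\vt}{{\vartheta}}
\newcommand{\Sig}{{\Sigma}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Strong diffusion approximation]{A short proof of the strong diffusion\\
approximation in averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34C29. Secondary: 60F15, 60F17}
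\keywords{Averaging, diffusion approximation, $\phi$-mixing, coupling, dynamical systems.}

\begin{abstract}
We consider a slow motion
$\dot X^\ve=\ve^{-1}\Sig(X^\ve)\xi(t/\ve^2)+b(X^\ve,\xi(t/\ve^2))$ in $\bbR^d$ and its
discrete time analogue, where $\xi$ is a weakly dependent stationary process which may come
from a hyperbolic dynamical system. Kifer proved that $X^\ve$ can be coupled with its limiting
diffusion so that every moment of the uniform distance between them is $O(\ve^\delta)$. We give
a short self-contained proof, in both discrete and continuous time, which needs no central
limit theorem, no characteristic functions and no previously known strong approximation
theorem. A large Gaussian vector is added to a block sum of $\xi$, split off again and handed
on to the next block, so that the cost of smoothing telescopes. The proof gives every
$\delta<1/9$ in every dimension, with one Brownian motion for all $\ve$.
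\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let the slow motion $X^\ve$ in $\bbR^d$ be driven by a centered stationary process $\xi$,
either through the differential equation
\begin{equation}\label{ode}
\frac{dX^\ve(t)}{dt}=\frac1\ve\Sig(X^\ve(t))\xi(t/\ve^2)+b(X^\ve(t),\xi(t/\ve^2))
\end{equation}
or through the recursion
\begin{equation}\label{rec}
X^\ve((n+1)\ve^2)=X^\ve(n\ve^2)+\ve\Sig(X^\ve(n\ve^2))\xi(n)+\ve^2b(X^\ve(n\ve^2),\xi(n)).
\end{equation}
Weak convergence of such motions to a diffusion goes back to \cite{Kha} for mixing processes;
for fast motions given by dynamical systems see \cite{MS}, \cite{GM} and \cite{KM}. Assuming
that $\Sig^{-1}$ is a Jacobi matrix, Kifer \cite{Ki} strengthened this to a coupling with
polynomially small errors in all $L^p$. His hypotheses ask only that $\xi$ be well approximable
by a $\phi$-mixing family of $\sigma$-algebras, and so they cover H\"older observables of
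hyperbolic systems.

The proof in \cite{Ki} has two long parts. The first is a central limit theorem with a rate for
block sums. It is obtained from characteristic functions, by a second splitting of each block
into blocks and gaps, and it is turned into a coupling by the Berkes--Philipp theorem \cite{BP}.
The second part passes from sums to the slow motion through six auxiliary processes. The later
papers \cite{FK} and \cite{Ki24} remove the condition on $\Sig^{-1}$ by means of strong
invariance principles for iterated sums and rough paths estimates, but they give almost sure
bounds and not moment bounds. Under other hypotheses, strong invariance principles for vector
sums were proved in \cite{MN} and \cite{Gou}, and Prokhorov or Wasserstein rates in \cite{AM},
\cite{LW}, \cite{FV} and \cite{FW}. Several of these papers reach better exponents than ours,
with the help of the Skorokhod embedding or of earlier strong approximation theorems.

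Here both parts are replaced by direct arguments. Suppose for a moment that $V_1,\dots,V_k$ are
independent centered vectors of size $1$, that $Z_0$ is an independent standard Gaussian vector
and that $s$ is large. By Taylor's formula, $V_1+sZ_0$ is Gaussian up to an error $O(s^{-3})$ in
total variation. So, outside an event of this probability, $V_1+sZ_0=G_1+sZ_1$, where $G_1$ is
Gaussian with the covariance of $V_1$, and $Z_1$ is standard Gaussian and \emph{independent of
$G_1$}. This independence lets us use $Z_1$ in place of $Z_0$ at the next step, and so on. We
get independent Gaussian vectors $G_j$ such that, with probability $1-O(ks^{-3})$,
\[
\sum_{j\le i}(V_j-G_j)=s(Z_i-Z_0)\quad\text{for all } i\le k .
\]
For $k^{1/3}\ll s\ll k^{1/2}$ this is already a strong approximation. The $V_j$ need not be
close to Gaussian, so blocks are required only to weaken the dependence, and one level of blocks
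is enough. In the second part we bound the fluctuations of the drift simultaneously at all
points of a grid. It then does not matter how the slow motion depends on $\xi$, and one
application of Gronwall's inequality compares it with the diffusion itself.

The separate ingredients are known. Smoothing followed by a Taylor expansion is the method of
Lindeberg \cite{Lin}; for its use in couplings see \cite{Yur} and \cite{CMU}, and compare
\cite{Sak}. Auxiliary smoothing vectors, a new one for each block, appear in \cite{Gou}. Lemma
\ref{coupling} is a form of Berbee's lemma \cite{Be}, and Lemma \ref{moments} uses Gordin's
martingale \cite{Gor}. The change of variables in Lemma \ref{transform} is that of \cite{GM} and
\cite{Ki}, and the grid argument in Lemma \ref{compare} follows the idea of \cite{MS} and
\cite[Section 5]{AM}. What we have not found in the literature on strong approximation is the
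reuse of the smoothing vector. It has an analogue in vector balancing, where a signed sum is kept
small by making it the increment of a chain with Gaussian marginals \cite{LSS}.

\section{Preliminaries and main results}\label{sec2}

\subsection{Discrete time case}
Let $\xi(n)$, $n\in\bbZ$, be a stationary sequence of random vectors in $\bbR^d$ on a
probability space $(\Omega,\cF,P)$. Let $\cF_{m,n}\subset\cF$, $m\le n$, be $\sigma$-algebras
which increase with the interval $[m,n]$, and let $\cF_{-\infty,n}$ and $\cF_{m,\infty}$ be
generated by the corresponding unions. The mixing and approximation coefficients are
\begin{align}
\phi(n)&=\sup\{|P(B|A)-P(B)|:\ m\in\bbZ,\ A\in\cF_{-\infty,m},\ B\in\cF_{m+n,\infty}\},
\label{phi}\\
\rho(n)&=\sup_m\|\xi(m)-E(\xi(m)|\cF_{m-n,m+n})\|_\infty,\label{rho}
\end{align}
where $P(A)>0$. We assume that
\begin{equation}\label{decay}
\phi(n),\ \rho(n)\le C_0n^{-3},\qquad n\ge1 .
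\end{equation}
The $d\times d$ matrix function $\Sig$ is twice differentiable and invertible, and for some
$L\ge1$ and all values of the arguments and indices,
\begin{gather}
|\xi|,\ |\Sig|,\ |\nabla\Sig|,\ |\nabla^2\Sig|,\ |\Sig^{-1}|,\ |b|\le L,\label{bounds}\\
|b(x,u)-b(y,v)|\le L(|x-y|+|u-v|),\label{lip}\\
\partial(\Sig^{-1})_{ij}/\partial x_k=\partial(\Sig^{-1})_{ik}/\partial x_j .\label{closed}
\end{gather}
All norms $|\cdot|$ are Euclidean. For a real $N\ge1$ let $X_N$ be the solution of (\ref{rec})
with $\ve=N^{-1/2}$ which starts at a point $x_0\in\bbR^d$, extended by $X_N(t)=X_N([Nt]/N)$.

To describe the limit, write $*$ for transposition and put
\begin{equation}\label{cov}
\vs_0=E\,\xi(0)\xi(0)^*,\qquad \hat\vs=\sum_{m\ge1}E\,\xi(m)\xi(0)^*,\qquad
\vs=\vs_0+\hat\vs+\hat\vs^* .
\end{equation}
If $E\xi(0)=0$, then by Lemma \ref{moments} the series converges and
$\vs=\lim n^{-1}\Cov\sum_{i=0}^{n-1}\xi(i)$. This matrix is allowed to be degenerate. For a
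$d\times d$ matrix $Q$ define the vector $\Gamma(x,Q)$ by
\[
\Gamma_i(x,Q)=\sum_{j,k,l=1}^d\frac{\partial\Sig_{ij}(x)}{\partial x_k}Q_{jl}\Sig_{kl}(x).
\]
With $\bar b(x)=Eb(x,\xi(0))$ and $c(x)=\Gamma(x,\hat\vs)$, the limiting diffusion is given by
\begin{equation}\label{sde}
d\Xi(t)=\Sig(\Xi(t))\vs^{1/2}dW(t)+(\bar b+c)(\Xi(t))\,dt,\qquad\Xi(0)=x_0 .
\end{equation}
The coefficients are bounded and Lipschitz, so there is a unique strong solution for each
standard $d$-dimensional Brownian motion $W$. Its law depends on the matrix $\Sig\vs^{1/2}$ only
through $\Sig\vs\Sig^*$.

The \emph{extended space} is the product of $(\Omega,\cF,P)$ with countably many copies of
$[0,1]$. It carries $\xi$ and an i.i.d.\ sequence of uniform random variables independent of
$\cF$.

\begin{theorem}\label{main}
Suppose that $E\xi(0)=0$ and that (\ref{decay})--(\ref{closed}) hold. There is a standard
Brownian motion $\cW$ on the extended space with the following property. Let $\Xi_N$ solve
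(\ref{sde}) with $W(t)=N^{-1/2}\cW(Nt)$, and let $0<\delta<1/18$. Then for all $M,N\ge1$ and
$T>0$,
\begin{equation}\label{mainbound}
E\sup_{0\le t\le T}|X_N(t)-\Xi_N(t)|^{2M}\le C(M,T)N^{-\delta},
\end{equation}
where $C(M,T)$ depends only on $M,T,\delta,d,L$ and $C_0$. The Prokhorov distance between the
laws of $X_N$ and $\Xi_N$ on $[0,T]$ is at most $(C(M,T)N^{-\delta})^{1/3}$.
\end{theorem}

This contains Theorem 2.1 of \cite{Ki}, where the decay $n^{-4}$ is assumed in (\ref{decay})
and the proof yields an exponent $\delta<1/(400d)$. The hypotheses hold, for example, for
$\xi(n)=g\circ F^n$ with a centered H\"older function $g$, when $F$ is a mixing Axiom A
diffeomorphism, expanding map or subshift of finite type with a Gibbs measure; see
\cite[Section 2]{Ki}.

\begin{remark}\label{as}
The same coupling satisfies $\sup_{t\le T}|X_N(t)-\Xi_N(t)|=O(N^{-\delta})$ almost surely as
$N\to\infty$ along the integers. This is shown at the end of Section \ref{sec4}.
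\end{remark}

\subsection{Continuous time case}
Keep the space $(\Omega,\cF,P)$ and the family $\cF_{m,n}$. Let $\vt$ be an invertible
$P$-preserving map of $\Omega$ and let $\tau$ be a roof function with $L^{-1}\le\tau\le L$. Put
$\bar\tau=E\tau$ and $\Theta_n=\sum_{j=0}^{n-1}\tau\circ\vt^j$. The fast motion is now an
observable of the suspension flow started on its base $\Omega$. That is, $\xi(t,\omega)$ is
jointly measurable and
\[
\xi(\Theta_n(\omega)+s,\omega)=\xi(s,\vt^n\omega)\quad\text{for }0\le s<\tau(\vt^n\omega).
\]
Let $X^\ve$ solve (\ref{ode}) with $X^\ve(0)=x_0$. Introduce the stationary sequences
\[
\eta(n)=\Big(\int_0^\tau\xi(s)\,ds\Big)\circ\vt^n,\qquad
\hat b_n(x)=\Big(\int_0^\tau b(x,\xi(s))\,ds\Big)\circ\vt^n .
\]
In this setting $\rho$ denotes the supremum of the coefficients (\ref{rho}) of the sequences
$\eta(n)$, $\tau\circ\vt^n$ and $\hat b_n(x)$, $x\in\bbR^d$. The matrices $\vs_0,\hat\vs,\vs$
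are defined by (\ref{cov}) with $\eta$ in place of $\xi$, and in (\ref{sde}) we take
\begin{equation}\label{ctcoef}
\bar b(x)=E\hat b_0(x),\qquad c(x)=\Gamma(x,\hat\vs+\tfrac12\vs_0).
\end{equation}

\begin{theorem}\label{cont}
Suppose that $E\eta(0)=0$ and that (\ref{decay})--(\ref{closed}) hold. There is a standard
Brownian motion $\cW$ on the extended space with the following property. Let $\Xi^\ve$ solve
(\ref{sde}) with $W(t)=\ve\cW(t/\ve^2)$, and let $0<\delta<1/9$. Then for all $M\ge1$ and
$\ve,T>0$,
\begin{equation}\label{contbound}
E\sup_{0\le t\le T}|X^\ve(t)-\Xi^\ve(t/\bar\tau)|^{2M}\le C(M,T)\ve^{\delta},
\end{equation}
where $C(M,T)$ depends only on $M,T,\delta,d,L$ and $C_0$. The Prokhorov distance between the
laws of $X^\ve$ and $\Xi^\ve(\cdot/\bar\tau)$ on $[0,T]$ is at most $(C(M,T)\ve^\delta)^{1/3}$.
\end{theorem}

This contains the continuous time theorem of \cite{Ki}. The two theorems have a common proof,
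apart from a time change which is treated in Section \ref{sec5}.

\section{Preliminary estimates}\label{sec3}

Constants denoted by $C$, or implicit in $O(\cdot)$, may depend on $d,L,C_0$ and on the
parameters $K,M,T,p,q,\delta$ when these are present, and on nothing else. We assume, as we may,
that $T\ge1$. We write $\cL(X)$ for the law of $X$, $\cN(Q)$ for the centered Gaussian law with
covariance $Q$, and $\dtv(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$.

\subsection{General lemmas}
We recall three standard facts. First, bounding a maximum of $q$-th powers by their sum gives
\begin{equation}\label{union}
\big\|\max_{1\le j\le n}|Y_j|\big\|_p\le n^{1/q}\max_{1\le j\le n}\|Y_j\|_q,
\qquad 1\le p\le q<\infty .
\end{equation}
Second, let the random vector $X$ be $\cF_{-\infty,m}$-measurable and let $V$ be
$\cF_{m+n,\infty}$-measurable. Apply (\ref{phi}) to the events $\{V\in A\}$, with $A$ in a
countable algebra generating the Borel sets. It follows that the conditional law of $V$ given
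$\cF_{-\infty,m}$ is almost surely within $\phi(n)$ of $\cL(V)$ in $\dtv$. Hence
\begin{gather}
|E(V|\cF_{-\infty,m})-EV|\le2\phi(n)\|V\|_\infty,\label{mix1}\\
\dtv\big(\cL(X,V),\cL(X)\otimes\cL(V)\big)\le\phi(n).\label{mix2}
\end{gather}
Third, regular conditional laws exist on Polish spaces, and a sample from a probability kernel
$\kappa(X,\cdot)$ on such a space can be realized as a measurable function of $X$ and of an
independent uniform variable \cite[Lemma 3.22 and Theorem 6.3]{Kal}. Whenever we \emph{sample}
below, we do it in this way, using a uniform variable of the extended space which has not been
used before.

\begin{lemma}\label{smooth}
Let $V$ and $G$ be centered random vectors in $\bbR^d$ with finite third moments, let $Z$ be an
independent standard Gaussian vector and let $s>0$. Then
\[
\dtv\big(\cL(V+sZ),\cL(G+sZ)\big)\le
C\Big(\frac{|\Cov V-\Cov G|}{s^2}+\frac{E|V|^3+E|G|^3}{s^3}\Big).
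\]
\end{lemma}

\begin{proof}
For a Borel set $A$, the function $F(x)=P\{x+sZ\in A\}$ is the convolution of the indicator of
$A$ with the density of $sZ$. Its derivatives of order $j\le3$ are therefore bounded by the
$L^1$-norms of those of the density, that is, by $Cs^{-j}$. Expand $F$ at $0$ to the second
order in $EF(V)-EF(G)$. The constant terms cancel and the linear terms vanish. The quadratic
terms and the remainders give the stated bound.
\end{proof}

\begin{lemma}\label{coupling}
Let $X,Y$ be random vectors with joint law $\mu$, and let $\nu$ be a law on the same product
space whose first marginal is $\cL(X)$. Given $(X,Y)$, one can sample $Y'$ so that
$\cL(X,Y')=\nu$ and $P\{Y'\ne Y\}\le\dtv(\mu,\nu)$.
\end{lemma}

\begin{proof}
Let $\lambda=\mu\wedge\nu$, which has mass $1-\dtv(\mu,\nu)$. With probability
$\frac{d\lambda}{d\mu}(X,Y)$ put $Y'=Y$. This contributes $\lambda$ to the law of $(X,Y')$.
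Otherwise draw $Y'$ from the conditional law, under $\nu-\lambda$, of the second coordinate given
that the first one equals $X$. Since $\mu-\lambda$ and $\nu-\lambda$ have the same first
marginal, this contributes $\nu-\lambda$.
\end{proof}

\subsection{Moment estimates}
Call a sequence of random vectors $\zeta(n)$, $n\in\bbZ$, \emph{$K$-regular} if
$|\zeta(n)|\le K$ and, for every $m\ge1$, each $\zeta(n)$ is within $Km^{-3}$ in $L^\infty$ of
some $\cF_{n-m,n+m}$-measurable vector. In this case
\begin{equation}\label{approx}
|\zeta(n)-E(\zeta(n)|\cG)|\le2Km^{-3}\quad\text{for every $\sigma$-algebra }
\cG\supset\cF_{n-m,n+m}.
\end{equation}
The sequences for which $\rho$ was defined in Section \ref{sec2} are regular by (\ref{decay}).
Centering, or applying a Lipschitz function, changes only the constant $K$.

\begin{lemma}\label{moments}
Let $\zeta$ be centered and $K$-regular. Then for all $a\ge0$ and $n,p\ge1$,
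\begin{equation}\label{max}
\Big\|\max_{j\le n}\Big|\sum_{i=a}^{a+j-1}\zeta(i)\Big|\Big\|_p\le C\sqrt n .
\end{equation}
If $\zeta$ is also stationary, then the series in (\ref{cov}), written for $\zeta$, converges
and
\begin{equation}\label{var}
\Cov\sum_{i=a}^{a+n-1}\zeta(i)=n\vs+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $E_n=E(\cdot|\cF_{-\infty,n})$. For all $i$ and all $j\ge0$,
\begin{equation}\label{proj}
|\zeta(i)-E_{i+j}\zeta(i)|+|E_{i-j}\zeta(i)|\le C(1+j)^{-3}.
\end{equation}
This is trivial for $j\le1$. For $j\ge2$ the first term is bounded by (\ref{approx}). In the
second term, use (\ref{approx}) to replace $\zeta(i)$ by $E(\zeta(i)|\cF_{i-m,i+m})$ with
$m=[j/2]$, and then apply (\ref{mix1}).

By (\ref{proj}), the series $\cM_n=\sum_{i\ge0}E_n\zeta(i)$ converges in $L^\infty$, and
$|\cM_n-\sum_{i=0}^{n-1}\zeta(i)|\le C$ for $n\ge0$. Thus $\cM_n$ is a martingale with
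increments bounded by $C$. The Burkholder--Davis--Gundy inequality gives
$\|\max_{j\le n}|\cM_{a+j}-\cM_a|\|_p\le C\sqrt n$, and (\ref{max}) follows.

Next, for $j\ge1$ and $m=[j/2]$, the bound (\ref{proj}) shows that
\[
E\,\zeta(j)\zeta(0)^*=E\,\zeta(j)\big(\zeta(0)-E_m\zeta(0)\big)^*
+E\,\big(E_m\zeta(j)\big)\big(E_m\zeta(0)\big)^*=O(j^{-3}).
\]
This proves (\ref{var}), whose left hand side equals
$\sum_{|j|<n}(n-|j|)E\,\zeta(j)\zeta(0)^*$.
\end{proof}

\subsection{Transformation and averaging}
A change of variables makes the noise additive.

\begin{lemma}\label{transform}
There is a map $r:\bbR^d\to\bbR^d$ with $Dr=\Sig^{-1}$ and $|x-y|\le L|r(x)-r(y)|$. Its second
derivative is bounded and Lipschitz, and
\begin{equation}\label{hess}
D^2r(x)[\Sig(x)u,\Sig(x)v]=-\Sig^{-1}(x)\Gamma(x,uv^*),\qquad u,v\in\bbR^d .
\end{equation}
In both settings of Section \ref{sec2} the solution of (\ref{sde}) satisfies
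\begin{equation}\label{ito}
r(\Xi(t))=r(x_0)+\vs^{1/2}W(t)+\int_0^t\bar f(\Xi(s))\,ds,
\end{equation}
where $\bar f(x)=\Sig^{-1}(x)\big(\bar b(x)+c(x)-\Gamma(x,\hat\vs+\frac12\vs_0)\big)$.
\end{lemma}

\begin{proof}
By (\ref{closed}) each row of $\Sig^{-1}$ is a gradient, which gives $r$. Hadamard's theorem
\cite[Theorem 5.1.5]{Ber} states that a $C^1$ map of $\bbR^d$ whose differential has a uniformly
bounded inverse is a diffeomorphism onto $\bbR^d$. So $r^{-1}$ exists, and its differential
$\Sig\circ r^{-1}$ is bounded by $L$. The bounds on $D^2r$ follow from (\ref{bounds}).

Differentiating the identity $Dr(x)\Sig(x)u=u$ in the direction $\Sig(x)v$ gives (\ref{hess}).
Since $D^2r$ is symmetric, (\ref{hess}) implies that $\Gamma(x,Q)=\Gamma(x,Q^*)$. By
(\ref{hess}) again, the second order term in It\^o's formula for $r(\Xi)$ is
$-\frac12\Sig^{-1}\Gamma(\cdot,\vs)=-\Sig^{-1}\Gamma(\cdot,\hat\vs+\frac12\vs_0)$, and
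(\ref{ito}) follows.
\end{proof}

From now on $\zeta$ stands for $\xi$ in discrete time and for $\eta$ in continuous time. Given a
standard Brownian motion $\cW$ on the extended space, put
\[
S(t)=\sum_{0\le n<[t]}\zeta(n),\qquad
\Delta(t)=\sup_{0\le u\le t}|S(u)-\vs^{1/2}\cW(u)| .
\]
The next lemma reduces everything to a bound on $\Delta$. It assumes nothing about the joint law
of $\cW$ and $\zeta$.

\begin{lemma}\label{compare}
Let $f_n:\bbR^d\to\bbR^d$ be random $K$-Lipschitz maps such that, for each $x$, the sequence
$f_n(x)$ is $K$-regular and $Ef_n(x)=\bar f(x)$. Let $N\ge1$, and let $x_1,x_2,\dots$ be random
vectors such that
\begin{equation}\label{step}
|r(x_{n+1})-r(x_n)-N^{-1/2}\zeta(n)-N^{-1}f_n(x_n)|\le KN^{-3/2},\qquad n\ge0 .
\end{equation}
If $\Xi$ solves (\ref{sde}) with $W(t)=N^{-1/2}\cW(Nt)$, then
\[
\sup_{0\le t\le T}|x_{[Nt]}-\Xi(t)|\le CN^{-1/2}\Delta(TN)+R_N,
\]
where $\|R_N\|_p\le CN^{-1/7}$ for every $p\ge1$.
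\end{lemma}

\begin{proof}
Put $\tilde f_n=f_n-\bar f$ and $A_N=N^{-1}\max_{n\le TN}|\sum_{i=0}^{n-1}\tilde f_i(x_i)|$. Sum
(\ref{step}) over $n<[Nt]$ and subtract (\ref{ito}). Since $\bar f$ is bounded and
$K$-Lipschitz, we get for $t\le T$,
\begin{multline*}
L^{-1}|x_{[Nt]}-\Xi(t)|\le|r(x_{[Nt]})-r(\Xi(t))|\\
\le N^{-1/2}\Delta(TN)+A_N+CN^{-1/2}+K\int_0^t|x_{[Ns]}-\Xi(s)|\,ds .
\end{multline*}
By Gronwall's inequality it remains to show that $\|A_N\|_p\le CN^{-1/7}$.

By (\ref{step}), $|x_{n+1}-x_n|\le CN^{-1/2}$. So the points $x_n$ with $n\le TN$ stay in a
nonrandom ball of radius $C\sqrt N$. Choose an $N^{-1/6}$-net $\Lambda$ in this ball with at most
$CN^d$ points. Cut the sum in $A_N$ into at most $TN/\ell$ pieces of length
$\ell=\lceil N^{1/3}\rceil$ and a remainder with fewer than $\ell$ terms. Within one piece all
the $x_i$ lie at distance at most $CN^{-1/6}$ from a single point of $\Lambda$. Therefore
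\[
A_N\le CN^{-1/6}+\frac T\ell\,\max_{y\in\Lambda}\ \max_{0\le a\le TN}
\Big|\sum_{i=a}^{a+\ell-1}\tilde f_i(y)\Big| .
\]
The maximum is over at most $CN^{d+1}$ sums, each of $L^q$-norm at most $C\sqrt\ell$ by
(\ref{max}). Hence (\ref{union}) gives $\|A_N\|_p\le CN^{-1/6+(d+1)/q}$ for $q\ge p$, and we take
$q\ge42(d+1)$.
\end{proof}

\section{Strong approximations}\label{sec4}

We now carry out the construction described in the Introduction.

\begin{theorem}\label{sip}
Let $\zeta$ be stationary, centered and $K$-regular. There is a standard Brownian motion $\cW$
on the extended space such that for all $t,p\ge1$ and $0<\delta<1/18$,
\begin{equation}\label{sipbound}
E\big(t^{-1/2}\Delta(t)\big)^p\le Ct^{-\delta}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Blocks.} Set
\[
n_k=k^3,\qquad l_k=n_k-n_{k-1}\le3k^2,\qquad g_k=[k^{1/3}],\qquad s_k=k^{4/3},
\]
and for $k\ge1$ define
\[
B_k=S(n_k)-S(n_{k-1}),\qquad V_k=E(B_k|\cF_{n_{k-1}+g_k,\,n_k}).
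\]
The smoothing scale $s_k$ lies between the size $k$ of $B_k$ and the size $k^{3/2}$ of $S(n_k)$.

Each term $\zeta(n)$ of $B_k$ with $n\le n_{k-1}+g_k$ contributes at most $2K$ to $B_k-V_k$. To
the other terms we apply (\ref{approx}) with $m=\min(n-n_{k-1}-g_k,\,n_k-n)\ge1$, and each value
of $m$ occurs at most twice. Together with (\ref{max}) this gives
\begin{equation}\label{block}
|B_k-V_k|\le Ck^{1/3},\qquad\|V_k\|_q\le\|B_k\|_q\le Ck .
\end{equation}
The vector $V_k$ is centered and uncorrelated with $B_k-V_k$. So by (\ref{var}),
\[
\Cov V_k=\Cov B_k-\Cov(B_k-V_k)=l_k\vs+O(k^{2/3}).
\]
Writing $\gamma_k=\cN(l_k\vs+s_k^2I)$, we conclude from Lemma \ref{smooth} that
\begin{equation}\label{tv}
\dtv\big(\cL(V_k)*\cN(s_k^2I),\,\gamma_k\big)\le C(k^{2/3}s_k^{-2}+k^3s_k^{-3})\le C/k .
\end{equation}

\emph{Coupling.} Sample $Z_0$ from $\cN(I)$. We construct pairs $(G_k,Z_k)$, $k\ge1$, by
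induction so that
\begin{itemize}
\item[(a)] $G_1,\dots,G_k,Z_k$ are independent, $\cL(G_j)=\cN(l_j\vs)$ and $\cL(Z_k)=\cN(I)$;
\item[(b)] they are functions of $V_1,\dots,V_k$ and of the uniform variables used so far;
\item[(c)] the vector $e_k=(V_k+s_kZ_{k-1})-(G_k+s_kZ_k)$ satisfies $P\{e_k\ne0\}\le C/k$.
\end{itemize}
Suppose that (a) and (b) hold for $k-1$, as they do when $k=1$. Put
$\mathbf G=(G_1,\dots,G_{k-1})$ and $Y=V_k+s_kZ_{k-1}$. The vectors $V_1,\dots,V_{k-1}$ are
$\cF_{-\infty,n_{k-1}}$-measurable, while $V_k$ is $\cF_{n_{k-1}+g_k,\infty}$-measurable. Neither
adjoining independent variables nor applying a map increases $\dtv$. Hence (\ref{mix2}), (b) and
(a) give
\[
\dtv\big(\cL(\mathbf G,Z_{k-1},V_k),\ \cL(\mathbf G)\otimes\cN(I)\otimes\cL(V_k)\big)
\le\phi(g_k)\le C/k .
\]
Combining this with (\ref{tv}), we obtain
\[
\dtv\big(\cL(\mathbf G,Y),\ \cL(\mathbf G)\otimes\gamma_k\big)\le C/k .
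\]
Lemma \ref{coupling} now provides $Y'$ which has the law $\gamma_k$, is independent of
$\mathbf G$ and satisfies $P\{Y'\ne Y\}\le C/k$.

If a pair $(G,Z)$ has the law $\cN(l_k\vs)\otimes\cN(I)$, then $G+s_kZ$ has the law $\gamma_k$.
Sample $(G_k,Z_k)$ from the conditional law of such a pair given that $G+s_kZ$ takes the value
$Y'$. Then $(G_k,Z_k)$ has the law $\cN(l_k\vs)\otimes\cN(I)$ and $G_k+s_kZ_k=Y'$. This pair is a
function of $Y'$ and of a new uniform variable, so it is independent of $\mathbf G$. Thus
(a)--(c) hold for $k$.

By (a), the sequence $(G_k)$ is distributed as the increments over the intervals $[n_{k-1},n_k]$
of a standard Brownian motion multiplied by $\vs^{1/2}$. Using one uniform variable set aside
for this purpose, sample $\cW$ from the Wiener measure conditioned on these increments being
$(G_k)$. Then $\cW$ is a standard Brownian motion and $\vs^{1/2}\cW(n_k)=G_1+\dots+G_k$ for all
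$k$.

\emph{Telescoping.} We have $V_j-G_j=e_j+s_j(Z_j-Z_{j-1})$ and $s_0=0$. Summation by parts gives
\[
S(n_i)-\vs^{1/2}\cW(n_i)=\sum_{j=1}^i(B_j-V_j+e_j)+s_iZ_i-\sum_{j=1}^i(s_j-s_{j-1})Z_{j-1}.
\]
Let $O_j$ be the oscillation of $S-\vs^{1/2}\cW$ on $[n_{j-1},n_j]$. Since $s_j$ increases, the
last identity and (\ref{block}) yield
\[
\Delta(n_k)\le Ck^{4/3}+\sum_{j=1}^k|e_j|+2s_k\max_{0\le j\le k}|Z_j|+\max_{1\le j\le k}O_j .
\]
Fix $q>1$. By (\ref{block}) and (a), $\|e_j\|_q\le Cs_j$. So (c) and H\"older's inequality give
\[
E|e_j|\le Cs_j\,j^{-1+1/q}=Cj^{1/3+1/q}.
\]
Also $\|O_j\|_q\le Cj$, by (\ref{max}) and Brownian scaling. Applying (\ref{union}) to the two
maxima, we arrive at $E\Delta(k^3)\le Ck^{4/3+1/q}$.

Take $k=\lceil t^{1/3}\rceil$. Then $J=t^{-1/2}\Delta(t)$ satisfies $EJ\le Ct^{-1/18+1/(3q)}$.
Moreover, every moment of $J$ is bounded uniformly in $t\ge1$, again by (\ref{max}) and Brownian
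scaling. By H\"older's inequality,
\[
EJ^p\le(EJ)^{1-1/q}\big(EJ^{1+q(p-1)}\big)^{1/q}\le C(EJ)^{1-1/q},
\]
which gives (\ref{sipbound}) when $q$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\cW$ from Theorem \ref{sip} with $\zeta=\xi$, and let $x_n=X_N(n/N)$. Expand $r$ at $x_n$
to the second order and use (\ref{rec}) and (\ref{hess}). This gives (\ref{step}) with
\[
f_n(x)=\Sig^{-1}(x)\big(b(x,\xi(n))-\tfrac12\Gamma(x,\xi(n)\xi(n)^*)\big).
\]
The right hand side is a bounded Lipschitz function of $(x,\xi(n))$ on
$\bbR^d\times\{|u|\le L\}$. Its mean is
$\Sig^{-1}(x)(\bar b(x)-\frac12\Gamma(x,\vs_0))$, which equals $\bar f(x)$ because
$c=\Gamma(\cdot,\hat\vs)$. So Lemma \ref{compare} applies, with $K$ depending only on $d,L,C_0$.
Together with (\ref{sipbound}) it yields
\begin{equation}\label{final}
E\sup_{0\le t\le T}|x_{[Nt]}-\Xi_N(t)|^{2M}\le C(N^{-\delta}+N^{-2M/7})\le CN^{-\delta},
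\end{equation}
which is (\ref{mainbound}).

We may assume that $C(M,T)\ge C(1,T)$. By (\ref{mainbound}) with $M=1$ and Chebyshev's
inequality, the uniform distance between $X_N$ and $\Xi_N$ exceeds
$a=(C(M,T)N^{-\delta})^{1/3}$ with probability at most $a$. This is the Prokhorov bound.
\end{proof}

To prove Remark \ref{as}, apply (\ref{sipbound}) with $p=1$ and an exponent between $\delta$ and
$1/18$. It shows that $\sum_j2^{-j(1/2-\delta)}\Delta(2^j)$ has a finite mean. Since $\Delta$ is
monotone, $\Delta(t)=O(t^{1/2-\delta})$ almost surely. The series $\sum_N(N^\delta R_N)^p$ also
has a finite mean for large $p$, and the remark follows from Lemma \ref{compare}.

\section{Continuous time case}\label{sec5}

We prove Theorem \ref{cont} with $\cW$ taken from Theorem \ref{sip} for $\zeta=\eta$. When
$\ve>1$ the coefficients of (\ref{ode}) and (\ref{sde}) are bounded uniformly in $\ve$, and hence
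so is the left hand side of (\ref{contbound}). Let $\ve\le1$, $N=\ve^{-2}$ and
$x_n=X^\ve(\Theta_n/N)$. By (\ref{ode}),
\begin{equation}\label{near}
|X^\ve(t)-x_n|\le C\ve\quad\text{for }\Theta_n\le Nt\le\Theta_{n+1},
\end{equation}
and
\[
\frac d{dt}r(X^\ve(t))=\frac1\ve\xi(Nt)+\Sig^{-1}(X^\ve(t))\,b(X^\ve(t),\xi(Nt)).
\]
Integrating over $[\Theta_n/N,\Theta_{n+1}/N]$ and using (\ref{near}), we obtain (\ref{step})
with $f_n(x)=\Sig^{-1}(x)\hat b_n(x)$. These maps are uniformly Lipschitz, and the sequences
$f_n(x)$ are regular uniformly in $x$. By (\ref{ctcoef}), $Ef_n=\Sig^{-1}\bar b=\bar f$. Apply
Lemma \ref{compare} on $[0,LT]$ and Theorem \ref{sip} with the exponent $\delta/2<1/18$. As in
(\ref{final}), we get
\begin{equation}\label{skeleton}
E\max_{n\le LTN}|x_n-\Xi^\ve(n/N)|^{2M}\le CN^{-\delta/2}=C\ve^\delta .
\end{equation}

It remains to change the time. For $t\le T$ choose $n$ with $\Theta_n\le Nt<\Theta_{n+1}$. Both
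$n/N$ and $t/\bar\tau$ lie in $[0,LT]$, and
\[
|n/N-t/\bar\tau|\le h:=\frac LN\Big(L+\max_{m\le LTN}|\Theta_m-m\bar\tau|\Big).
\]
The bound (\ref{max}) for the sequence $\tau\circ\vt^n-\bar\tau$ gives $\|h\|_q\le C\ve$ for all
$q\ge1$.

Let $H$ be the H\"older constant of exponent $1/3$ of $\Xi^\ve$ on $[0,LT]$. As (\ref{sde}) has
bounded coefficients, $\|\Xi^\ve(u)-\Xi^\ve(v)\|_q\le C|u-v|^{1/2}$ on this interval. For $q>6$,
Kolmogorov's criterion \cite[Chapter I, Theorem 2.1]{RY} turns this into $\|H\|_q\le C$. Finally,
by (\ref{near}),
\[
\sup_{0\le t\le T}|X^\ve(t)-\Xi^\ve(t/\bar\tau)|
\le C\ve+\max_{n\le LTN}|x_n-\Xi^\ve(n/N)|+Hh^{1/3}.
\]
The Cauchy--Schwarz inequality gives $\|Hh^{1/3}\|_{2M}\le C\ve^{1/3}$, and so (\ref{contbound})
follows from (\ref{skeleton}). The Prokhorov bound is obtained as in Section \ref{sec4}. \qed

\end{document}
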